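\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\Permsp}{\Perm^{\mathrm{sp}}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\Wa}{W_{\mathrm{a}}}
\newcommand{\wn}{{\textstyle\bigwedge^n}}
\newcommand{\hs}{{\star}}

\begin{document}

\title[Topological flatness of orthogonal local models]{A short proof of topological flatness for split even orthogonal local models}
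\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin local model is a linear-algebraic moduli scheme proposed by Pappas and Rapoport to correct the non-flat Rapoport--Zink local model of an even orthogonal group. Smithling proved that it is topologically flat in the split, Iwahori case, by identifying the admissible, permissible, and spin-permissible sets of the two half-spin cocharacters in type $D$. We give a short, elementary proof of these results. The spin condition is restated as the requirement that a signed permutation be even on each centered interval it preserves. The combinatorial part of the theorem then reduces to undoing one ascent in a list of numbers.
\end{abstract}
\maketitle

\section{Introduction}

The singularities of integral models of PEL Shimura varieties with parahoric level structure can be studied on the \emph{local models} of Rapoport and Zink \cite{RZ}, which are moduli schemes of chains of subspaces. These models are not always flat. For the split orthogonal similitude group $GO_{2n}$, Genestier found that the Rapoport--Zink scheme $M^\naive$ can be strictly larger than the scheme-theoretic closure $M^\loc$ of its generic fiber; see \cite[\S8.3]{PR09}. Pappas and Rapoport therefore imposed a \emph{spin condition}, cutting out a closed subscheme $M^\spin$ between $M^\loc$ and $M^\naive$, and conjectured that $M^\spin=M^\loc$ \cite[Conj.~8.1]{PR09}. Our subject is the following result of Smithling \cite[Thm.~7.6.1]{Sm}.

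\begin{thm*}[\ref{main}]
At Iwahori level, the generic fiber of $M^\spin$ is dense in $M^\spin$.
\end{thm*}

Like Smithling, we use the method of G\"ortz \cite{Go}, which has three steps:
\begin{enumerate}
\item realize the special fiber of $M^\spin$ as a union of Schubert cells in an affine flag variety;
\item show that the maximal cells in this union are indexed by translations in the Iwahori--Weyl group $\wt W$;
\item lift the base points of these cells.
\end{enumerate}
The difficulty is in (2). The cells that occur are indexed by the \emph{spin-permissible sets} $\Permsp(\mu)$ of the two cocharacters
\[
 \mu_1:=(1^{(n)},0^{(n)}),\qquad \mu_2:=(1^{(n-1)},0,1,0^{(n-1)}),
\]
and these must be compared with the admissible and permissible sets of Kottwitz and Rapoport \cite{KR}. The answer is again due to Smithling \cite[Thm.~7.6.1, Prop.~8.8.1]{Sm}.

\begin{thm*}[\ref{main}]
If $\mu$ is $\mu_1$ or $\mu_2$, then $\Adm^\circ(\mu)=\Permsp(\mu)=\Perm(\mu)$.
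\end{thm*}

Smithling's proof \cite[\S\S8.2--8.7]{Sm} adapts the argument of \cite{KR} for $GL_n$. It determines which affine reflections, acting on the left, preserve permissibility for $GL_{2n}$, which of these increase length, and how they can violate the spin condition. A case analysis then produces a suitable reflection. Yang \cite{Ya} has given a second proof of topological flatness, valid at all parahoric levels. He classifies and lifts the Schubert cells of the model attached to a single lattice and its dual, and then applies the vertexwise admissibility theorem of Haines and He \cite{HH}. He has gone on to prove flatness itself \cite{Yb}. For general groups, Louren\c{c}o, Richarz, Viehmann, and Wedhorn \cite{LRVW} obtain topologically flat moduli descriptions by means of the quantum Bruhat graph and, again, \cite{HH}.

We treat only the Iwahori case, and our contribution is a simpler proof. Write an element of $\wt W$ as $w=t_\nu\sigma$, where $\sigma$ is a signed permutation. Our first observation (Proposition~\ref{criterion}) is that the spin condition depends on $\sigma$ alone:
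\begin{quote}
\emph{$\sigma$ induces an even permutation of each interval centered at the origin that it preserves.}
\end{quote}
Our second is that this condition is easy to maintain under \emph{right} multiplication by \emph{finite} reflections. Let $a$ be an innermost index moved by $\sigma$. Between $a$ and $\sigma a$ there is an ascent of $w$, and undoing it raises $w$ in the Bruhat order. If the arrow $a\mapsto\sigma a$ survives this operation, it prevents any new interval from being preserved. If it does not, then with the right choice of sign any newly preserved interval is fixed pointwise. This is Lemma~\ref{key}. It takes the place of both the analysis of affine reflections in \cite{Sm} and the vertexwise theorem in \cite{Ya}. Beyond the basic properties of the spin condition, we quote only the standard facts on affine flag varieties stated in \S\ref{s:flag} and \S\ref{ss:map}.

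Several ingredients come from elsewhere. Climbing the Bruhat order by reflections is the strategy of \cite{KR} and \cite{Sm}. Proposition~\ref{fixed} is a shortened form of the computation in \cite[\S7.4]{Sm}, and the two easy inclusions in \S\ref{ss:end} follow \cite[\S11]{KR} and \cite[\S8.8]{Sm}. Our function $f_w$ is a bounded affine permutation in the sense of Knutson, Lam, and Speyer \cite{KLS}, or equivalently a decorated permutation in the sense of Postnikov \cite{Po}. Swapping an ascent while skipping fixed points is the basic step in the bridge decomposition of such permutations \cite{ABC}, which Karpman \cite{Ka} extended to type $C$. Li \cite{Li} has used this circle of ideas to lift points on local models for $GL_n$ and $GSp_{2n}$. For related combinatorics in type $D$, see the parity condition in Proctor's description of the finite Bruhat order \cite{Pr}, and the work of Lam and Williams \cite{LW}. No result of the papers \cite{KLS,Po,ABC,Ka,Li,Pr,LW} is used below.

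The local models are defined in \S\ref{s:models}. Sections \ref{s:weyl} and \ref{s:flag} fix notation for the Iwahori--Weyl group and the affine flag variety. In \S\ref{s:embed} we state the main theorem and derive its geometric assertions from its combinatorial one, which is proved in \S\ref{s:comb}.

\subsection*{Notation}
Fix $n\ge2$. Let $\OO$ be a discrete valuation ring with fraction field $F$, uniformizer $\pi$, and residue field $k$ of characteristic different from $2$. Coordinates are indexed by the ordered set of $2n$ half-integers
\[
 I:=\{-n+\tfrac12,\dotsc,-\tfrac12,\tfrac12,\dotsc,n-\tfrac12\}.
\]
The letters $i$, $i'$ always denote \emph{integers} in $[-n,n]$, and for $i\ge0$ we put
\[
 I_i:=\{\,j\in I : |j|<i\,\}.
\]
We write $\chi_J$ for the characteristic function of $J\subset I$. The symbol $[j>i]$ means $1$ if $j>i$ and $0$ otherwise. In a tuple, $x^{(r)}$ stands for $r$ copies of $x$.

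\section{Orthogonal local models}\label{s:models}

We recall the definitions of \cite[\S\S7--8]{PR09}. Our $e_j$ and $\Lambda_i$ are the $e_{j+n+1/2}$ and $\Lambda_{i-n}$ of \cite{Sm}.

\subsection{Lattices}
Give $V:=F^I$ the symmetric form $h$ with $h(e_j,e_m)=\delta_{j,-m}$. Let $\Lambda_i\subset V$ be the $\OO$-lattice with basis
\[
 e^i_j:=\pi^{[j>i]}e_j,\qquad j\in I.
\]
Then $\pi\Lambda_n=\Lambda_{-n}\subset\dotsb\subset\Lambda_n$ is one period of the standard complete self-dual lattice chain. We use the displayed basis to identify $\Lambda_i$ with $\OO^I$. The perfect pairing $\pi^{-1}h\colon\Lambda_i\times\Lambda_{-i}\to\OO$ then has matrix $(\delta_{j,-m})$.

\subsection{The naive local model}
For an $\OO$-algebra $R$, an $R$-point of the projective $\OO$-scheme $M^\naive$ is a family of rank $n$ local direct summands $\F_i\subset\Lambda_i\otimes R=R^I$ such that
\begin{itemize}
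\item the map $\Lambda_{i-1}\otimes R\to\Lambda_i\otimes R$ carries $\F_{i-1}$ into $\F_i$ for $i>-n$;
\item $\F_{-n}=\F_n$; and
\item $\F_{-i}=\F_i^\perp$ for all $i$.
\end{itemize}
We let $M^\loc$ be the scheme-theoretic closure of the generic fiber in $M^\naive$.

\subsection{The spin condition}
For $E\subset I$, let $e_E$ and $e_E^i$ be the wedge products of the $e_j$, respectively the $e^i_j$, for $j\in E$ in increasing order. Extend $h$ to $\wn V$ by determinants, and define the operator $\hs$ on $\wn V$ by
\begin{equation}\label{star}
 x\wedge\hs y=h(x,y)\,e_I .
\end{equation}
Thus $\hs e_E=\pm e_{E^\perp}$, where $E^\perp:=I\smallsetminus(-E)$. This is the operator called $a$ in \cite[\S2.3]{Sm}. It is an involution \cite[Prop.~7.1]{PR09}. Let $(\wn\Lambda_i)_\pm$ be the intersection of $\wn\Lambda_i$ with its $\pm1$-eigenspace; this is a direct summand of $\wn\Lambda_i$.

For each sign $\epsilon$, let $M^\epsilon\subset M^\naive$ be the closed subscheme on which
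\begin{equation}\label{spin}
 \wn\F_i\subset(\wn\Lambda_i)_\epsilon\otimes R
\end{equation}
for all $i$. These two subschemes are disjoint, because $\wn\Lambda_n$ is the direct sum of its $+$ and $-$ parts. The \emph{spin local model} is $M^\spin:=M^+\amalg M^-$. It has the same generic fiber as $M^\naive$ \cite[\S8.2.1]{PR09}, so it contains $M^\loc$.

\section{Iwahori--Weyl group}\label{s:weyl}

\subsection{Orthogonal similitudes}\label{ss:group}
Let $G=GO_{2n}$ be the similitude group of $h$, regarded as a group scheme over $\ZZ[\frac12]$, and let $c$ be its similitude character. On the identity component $G^\circ$ we have $\det=c^n$, and on the other component $\det=-c^n$. So by \eqref{star}, elements of $G^\circ$ commute with $\hs$ and elements of the other component anticommute with it.

The diagonal torus $T$ has cocharacter lattice
\[
 X_*:=\{\,\nu\in\ZZ^I : \nu(j)+\nu(-j)\text{ is independent of }j\,\}.
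\]
The Weyl group $W$ of $G$ consists of the permutations of $I$ that commute with negation, and the Weyl group $W^\circ$ of $G^\circ$ consists of the even ones. The roots are the functions $x\mapsto x(p)-x(q)$ for $p,q\in I$ with $p\ne\pm q$. To such a root belong the reflection
\[
 s_{pq}:=(p,q)(-p,-q)\in W^\circ
\]
and the root homomorphism $u_{pq}$. Here $u_{pq}(z)$ sends $e_q\mapsto e_q+ze_p$ and $e_{-p}\mapsto e_{-p}-ze_{-q}$, and fixes the other basis vectors. Let $\tau\in W$ be the transposition $(-\frac12,\frac12)$, so that $\mu_2=\tau\mu_1$.

Call $\nu\in\{0,1\}^I$ \emph{isotropic} if $\nu(j)+\nu(-j)=1$ for all $j$. The isotropic vectors form one $W$-orbit. An element of $W$ fixing such a $\nu$ permutes $\nu^{-1}(0)$ and $\nu^{-1}(1)$ in the same way, and so is even. Hence $W\mu_1=W^\circ\mu_1\amalg W^\circ\mu_2$, and odd elements of $W$ exchange the two parts.

\subsection{Bruhat order}\label{ss:bruhat}
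The Iwahori--Weyl group is $\wt W:=X_*\rtimes W$. We always write its elements as $w=t_\nu\sigma$ with $\nu\in X_*$ and $\sigma\in W$. It acts on $\RR^I$, and on the subspace $X_*\otimes\RR$, by
\[
 (wx)(\sigma j)=\nu(\sigma j)+x(j).
\]
The affine Weyl group $\Wa\subset\wt W$ is generated by $W^\circ$ and the translations by coroots. As in \cite{Sm}, the base alcove is
\[
 A:=\{\,x\in X_*\otimes\RR : 0<x(q)-x(p)<1\text{ whenever }p<q,\ p\neq-q\,\}.
\]
It is stable under $\tau$, and it contains the point $\rho$ given by $\rho(j):=j/(2n)$.

The length of $w$ is the number of affine root hyperplanes separating $A$ from $wA$. For isotropic $\nu$, the length of $t_\nu$ is $\binom n2$. The Bruhat order is generated by the relations $w<sw$, where $s\in\Wa$ is a reflection whose hyperplane does not separate $A$ from $wA$. Equivalently, $w<ws$ when the hyperplane of $s$ does not separate $A$ from $w^{-1}A$. Each coset of $\Wa$ has a least element.

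We attach to $w$ the function
\[
 f_w(j):=\sigma j-2n\,\nu(\sigma j),\qquad j\in I.
\]
Then $f_{ws}=f_w\circ s$ for $s\in W$. Also $w^{-1}\rho=f_w/(2n)$, so for $p<q$ with $p\ne-q$,
\begin{equation}\label{ascent}
 f_w(p)<f_w(q)\implies w<ws_{pq}.
\end{equation}

\subsection{The three sets}\label{ss:sets}
Put $\omega_i(j):=[j>i]$. Given $w=t_\nu\sigma$, let $\nu_i:=w\omega_i-\omega_i\in\ZZ^I$. Explicitly,
\begin{equation}\label{nu}
 \nu_i(\sigma j)=\nu(\sigma j)+[j>i]-[\sigma j>i].
\end{equation}
In particular $\nu_{\pm n}=\nu$, and for $i\le i'$,
\begin{equation}\label{diff}
 \nu_i-\nu_{i'}=\chi_{\sigma J}-\chi_J,\qquad\text{where } J=\{\,j\in I : i<j<i'\,\}.
\end{equation}
Following \cite{Sm}, call $w$ \emph{$GL$-permissible} if each $\nu_i$ has $n$ entries $0$ and $n$ entries $1$. For $\mu\in\{\mu_1,\mu_2\}$, we define subsets of $\wt W$ as follows:
\begin{itemize}
\item $w\in\Adm^\circ(\mu)$ if $w\le t_{\mu'}$ for some $\mu'\in W^\circ\mu$;
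\item $w\in\Perm(\mu)$ if $w\in\Wa t_\mu$ and $wx-x$ lies in the convex hull $\Conv(W^\circ\mu)$ for all $x\in A$, or equivalently for all $x$ in the closure $\overline A$;
\item $w\in\Permsp(\mu)$ if $w$ is $GL$-permissible and every isotropic $\nu_i$ lies in $W^\circ\mu$.
\end{itemize}
Replacing $W^\circ$ by $W$ in the first definition gives the set $\Adm(\mu)$.

Call $i\in\{0,\dotsc,n\}$ a \emph{cut} of $\sigma$ if $\sigma I_i=I_i$. Thus $0$ and $n$ are always cuts. A cut is \emph{even} or \emph{odd} according to the parity of $\sigma$ as a permutation of $I_i$.

If $w$ is $GL$-permissible, then $\nu$ is isotropic, and \eqref{nu} gives $\nu_{-i}(j)=1-\nu_i(-j)$. Combining this with \eqref{diff} for $J=I_{|i|}$, we find for such $w$ that
\begin{equation}\label{cut}
 \nu_i\text{ is isotropic}\iff\nu_i=\nu_{-i}\iff|i|\text{ is a cut of }\sigma.
\end{equation}

\section{Affine flag variety}\label{s:flag}

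Let $\lambda_i\subset k((t))^I$ be the $k[[t]]$-lattice with basis $t^{[j>i]}e_j$, $j\in I$. For a $k$-algebra $R$, put $LG(R):=G(R((t)))$. The stabilizer $L^+B\subset LG$ of the chain $\lambda_\bullet$ consists of the elements of $G(R[[t]])$ that are upper triangular modulo $t$. A triangular similitude has determinant $c^n$, so $L^+B$ is the standard Iwahori subgroup of $LG^\circ$. It corresponds to the alcove $A$ and is normalized by $\tau$.

The affine flag variety is $\Fl:=LG/L^+B$. For $w=t_\nu\sigma$, let $x_w\in\Fl(k)$ be the class of the matrix $e_j\mapsto t^{\nu(\sigma j)}e_{\sigma j}$. Its $L^+B$-orbit is the Schubert cell $C_w$, whose reduced closure is the Schubert variety $S_w$. We use the following standard facts; see \cite[\S2]{IM}, \cite[\S8]{PR08}, and \cite[\S3]{PRS}.
\begin{enumerate}
\item[(F1)] The map $g\mapsto g\lambda_\bullet$ identifies $\Fl$ with the ind-scheme of complete periodic lattice chains $L_\bullet$ for which the dual of $L_i$ is, locally on the base, $\alpha L_{-i}$ with $\alpha$ a scalar independent of $i$.
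\item[(F2)] The cells $C_w$, $w\in\wt W$, are irreducible and partition $\Fl$, and $S_w=\bigcup_{w'\le w}C_{w'}$.
\item[(F3)] The group $L^+B(\bar k)$ is generated by $T(\bar k[[t]])$ and the elements $u_{pq}(t^{[p>q]}z)$ with $z\in\bar k[[t]]$.
\end{enumerate}
Fact (F2) is usually stated for the connected group $G^\circ$. It extends to $G$ because left multiplication by $\tau$ takes $C_w$ to $C_{\tau w}$ and preserves the Bruhat order.

\section{The special fiber inside the affine flag variety}\label{s:embed}

\subsection{The embedding}\label{ss:map}
Our bases identify the chains $\Lambda_\bullet/\pi\Lambda_\bullet$ and $\lambda_\bullet/t\lambda_\bullet$. Replacing each $\F_i$ by its inverse image $L_i$ in $\lambda_i\otimes R[[t]]$ gives the usual closed immersion $M^\naive_k\hookrightarrow\Fl$ of \cite{Go} and \cite[\S3]{PRS}. Its image consists of the chains with $t\lambda_i\subset L_i\subset\lambda_i$ and $\lambda_i/L_i$ locally free of rank $n$.

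The $i$th lattice of $x_w$ has basis $t^{\nu_i(j)+[j>i]}e_j$, $j\in I$. So $x_w$ lies in $M^\naive_k$ exactly when $w$ is $GL$-permissible. In that case $\F_i$ is spanned by the basis vectors indexed by
\[
 E_i:=\{\,j\in I : \nu_i(j)=0\,\},
\]
and $E_{-i}=E_i^\perp$.

\begin{lem}\label{stable}
The subsets $M^\spin_k$ and $M^\loc_k$ of $\Fl$ are unions of Schubert cells.
\end{lem}

\begin{proof}
Let $H$ be the torus $T_\OO$, or the additive group over $\OO$ acting through $z\mapsto u_{pq}(\pi^{[p>q]}z)$. Then $H$ acts on the chain $\Lambda_\bullet$ by similitudes commuting with $\hs$. It therefore acts on $M^\naive$ and preserves $M^\pm$. Being flat over $\OO$, it also preserves $M^\loc$. In our bases, each generator in (F3) acts on $\lambda_\bullet\otimes\bar k$ by the matrices through which a $\bar k$-point of one of the groups $H$ acts on $\Lambda_\bullet\otimes\bar k$. Hence $M^\spin(\bar k)$ and $M^\loc(\bar k)$ are stable under $L^+B(\bar k)$.
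\end{proof}

\subsection{The spin condition at torus-fixed points}

\begin{prop}\label{fixed}
The point $x_w$ lies in $M^\spin_k$ if and only if $w$ lies in $\Permsp(\mu_1)$ or $\Permsp(\mu_2)$.
\end{prop}

\begin{proof}
We may assume that $w=t_\nu\sigma$ is $GL$-permissible. Fix $i\ge0$, and consider condition \eqref{spin} at the indices $\pm i$.

Suppose that $i$ is not a cut. Then the symmetric set $\sigma I_i$ has some number $r>0$ of elements above $i$, and equally many below $-i$. By \eqref{diff} we have $\chi_{E_i}-\chi_{E_{-i}}=\chi_{\sigma I_i}-\chi_{I_i}$. This function sums to $r$ over $j>i$, and to $-r$ over $j>-i$. Since $e_E^{i'}=\pi^{\#\{j\in E\,:\,j>i'\}}e_E$, it follows that
\[
 \hs e^i_{E_i}=\pm\pi^re^i_{E_{-i}}\qquad\text{and}\qquad \hs e^{-i}_{E_{-i}}=\pm\pi^re^{-i}_{E_i}.
\]
So if $y$ is $e^i_{E_i}$ or $e^{-i}_{E_{-i}}$, the $\epsilon$-eigenvector $y+\epsilon\,\hs y$ is integral and congruent to $y$ modulo $\pi$. Thus \eqref{spin} holds at $\pm i$ for both signs $\epsilon$.

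Suppose that $i$ is a cut. Then $E:=E_i=E_{-i}$ satisfies $E=E^\perp$, so $e_E$ is an eigenvector of $\hs$, say with eigenvalue $\epsilon_i$. Every vector in the opposite eigenspace has $e_E$-coefficient zero. Thus \eqref{spin} holds at $\pm i$ exactly for $\epsilon=\epsilon_i$.

Consequently $x_w\in M_k^\spin$ if and only if $\epsilon_i$ is the same for all cuts $i$. Even elements of $W$ commute with $\hs$ and odd ones anticommute with it, so $\epsilon_i=\epsilon_{i'}$ if and only if $\nu_i$ and $\nu_{i'}$ are $W^\circ$-conjugate. Now apply \eqref{cut}.
\end{proof}

\subsection{Topological flatness}
For $\mu\in\{\mu_1,\mu_2\}$, let $\A(\mu)\subset\Fl$ be the reduced union of the $S_w$ with $w\in\Adm^\circ(\mu)$.

\begin{thm}[Smithling]\label{main}\hfill
\begin{enumerate}
\item[(i)] For $\mu\in\{\mu_1,\mu_2\}$ we have $\Adm^\circ(\mu)=\Permsp(\mu)=\Perm(\mu)$. Consequently $\Adm(\mu_1)=\Adm(\mu_2)=\Permsp(\mu_1)\amalg\Permsp(\mu_2)$.
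\item[(ii)] The reduced scheme underlying $M^\spin_k$ is $\A(\mu_1)\amalg\A(\mu_2)$. The two parts are connected and isomorphic to each other, and the irreducible components of $\A(\mu)$ are the distinct varieties $S_{t_\nu}$, $\nu\in W^\circ\mu$.
\item[(iii)] The schemes $M^\spin$ and $M^\loc$ have the same underlying space. That is, $M^\spin$ is topologically flat.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is proved in \S\ref{s:comb}, which depends only on \S\ref{s:weyl}. We deduce the rest from it.

The first assertion of (ii) follows from (i), Lemma~\ref{stable}, Proposition~\ref{fixed}, and (F2). The elements $t_\nu$, $\nu\in W^\circ\mu$, have equal length, so they are the maximal elements of $\Adm^\circ(\mu)$ and index the irreducible components of $\A(\mu)$. Each of these components contains the cell of the least element of $\Wa t_\mu$, so $\A(\mu)$ is connected. Conjugation by $\tau$ induces an automorphism of $\Fl$ that takes $S_{t_\nu}$ to $S_{t_{\tau\nu}}$, and hence $\A(\mu_1)$ to $\A(\mu_2)$.

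For (iii), let $\nu$ be isotropic. The submodules of the $\Lambda_i$ spanned by the $e^i_j$ with $\nu(j)=0$ form an $\OO$-point of $M^\naive$ reducing to $x_{t_\nu}$. Hence $x_{t_\nu}\in M^\loc_k$. Since $M_k^\loc$ is closed, Lemma~\ref{stable} gives $S_{t_\nu}\subset M^\loc_k$. By (ii), these varieties cover $M^\spin_k$.
\end{proof}

\section{Admissibility, permissibility, and spin-permissibility}\label{s:comb}

Fix $\mu\in\{\mu_1,\mu_2\}$. We shall prove
\[
 \Permsp(\mu)\subset\Adm^\circ(\mu)\subset\Perm(\mu)\subset\Permsp(\mu).
\]
The first inclusion is the essential one.

\subsection{Spin-permissibility in terms of cuts}

\begin{prop}\label{criterion}
An element $w=t_\nu\sigma$ is $GL$-permissible if and only if $\nu$ is isotropic and
\[
 j-2n\le f_w(j)\le j\quad\text{for all }j\in I.\tag{B}
\]
It lies in $\Permsp(\mu)$ if and only if $\nu\in W^\circ\mu$, condition \textup{(B)} holds, and every cut of $\sigma$ is even.
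\end{prop}

\begin{proof}
We may assume that $\nu$ is isotropic. Then the entries of each $\nu_i$ sum to $n$. By \eqref{nu}, these entries all lie in $\{0,1\}$ if and only if $\nu(\sigma j)=0$ whenever $\sigma j<j$, and $\nu(\sigma j)=1$ whenever $\sigma j>j$. In terms of $f_w$ this reads
\begin{equation}\label{values}
 f_w(j)=\begin{cases}\sigma j&\text{if }\sigma j<j,\\ \sigma j-2n&\text{if }\sigma j>j.\end{cases}
\end{equation}
Since $f_w(j)$ is always $\sigma j$ or $\sigma j-2n$, condition \eqref{values} is equivalent to (B).

Now let $w$ be $GL$-permissible, let $i$ be a cut, and put $J:=\{\,j\in I:0<j<i\,\}$. The set $\sigma J$ contains exactly one of each pair $\pm m$ in $I_i$. Let $\theta\in W$ be the product of the transpositions $(m,-m)$ over the negative $m\in\sigma J$. By \eqref{diff}, the isotropic vectors $\nu_0$ and $\nu_i$ differ exactly at the indices moved by $\theta$, so $\nu_i=\theta\nu_0$. On the other hand, $\theta\sigma$ preserves $J$ and $-J$, and so is even on $I_i$. Therefore
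\[
 \text{the cut $i$ is even}\iff\theta\text{ is even}\iff\nu_i\in W^\circ\nu_0 .
\]
The second assertion follows from this, \eqref{cut}, and the equality $\nu_n=\nu$.
\end{proof}

\subsection{Reflections}

\begin{lem}\label{key}
Let $w=t_\nu\sigma\in\Permsp(\mu)$ with $\sigma\ne1$. Then there is a reflection $s\in W^\circ$ such that $w<ws$ and $ws\in\Permsp(\mu)$.
\end{lem}

\begin{proof}
Write $f:=f_w$, and call $j\in I$ \emph{moved} if $\sigma j\neq j$. The set of moved indices is stable under $\sigma$ and under negation.

\emph{Choice of $s$.} Let $\pm a$ be the moved indices nearest to $0$. We have $\sigma a\ne-a$, since otherwise $|a|+\frac12$ would be an odd cut. So we may choose the sign of $a$ to make $b:=\sigma a>|a|$. Form the increasing list consisting of $a$ followed by the moved indices $j$ with $|a|<j\le b$. It ends with $b$, and by \eqref{values},
\[
 f(a)=b-2n<f(b).
\]
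Hence the list has consecutive terms $p<q$ with $f(p)<f(q)$. If $p=a$ and $\sigma q=-a$, replace $p$ by $-a$. The inequality persists, since then $f(-a)=-b<-a=f(q)$. In all cases we now have $|p|<q\le b$, and
\[
 \text{if $p=\pm a$, then neither $\sigma p$ nor $\sigma q$ equals $-p$.}\tag{$*$}
\]
Put $s:=s_{pq}$. Then $w<ws$ by \eqref{ascent}. It remains to check the last two conditions of Proposition~\ref{criterion} for $ws=t_\nu(\sigma s)$.

\emph{Condition \textup{(B)}.} No moved index lies strictly between $p$ and $q$, except possibly $-p$ when $p=\pm a$. So by $(*)$, neither $\sigma p$ nor $\sigma q$ lies strictly between $p$ and $q$. By \eqref{values}, this gives
\[
 q-2n\le f(p)<f(q)\le p .
\]
Thus $f\circ s$ satisfies (B) at $p$ and $q$. It does so at $-p$ and $-q$ because $f(-j)=-f(j)-2n$, and elsewhere it agrees with $f$.

\emph{Parity of cuts.} Let $i$ be a cut of $\sigma s$. If $i<|p|$ or $i>q$, then $s$ preserves $I_i$ and is even on it. So $i$ is a cut of $\sigma$ of the same parity, and is even.

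Suppose instead that $|p|<i<q$. Then $I_i$ contains $a$ but not $b=\sigma a$, so $s$ must move $a$. That is, $p=\pm a$. Hence $\pm p$ are the only moved indices in $I_i$, and $\sigma s$ fixes the rest of $I_i$. By $(*)$ we have $\sigma s(p)=\sigma q\ne-p$. So $\sigma s$ is the identity on $I_i$, and the cut is even.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{main}}\label{ss:end}
We establish the three inclusions in turn.

\smallskip
\emph{$\Permsp(\mu)\subset\Adm^\circ(\mu)$.} Let $w=t_\nu\sigma\in\Permsp(\mu)$. Repeated use of Lemma~\ref{key} gives a strictly increasing chain in the finite set $t_\nu W$, which can stop only at $t_\nu$. Hence $w\le t_\nu$, and $\nu\in W^\circ\mu$.

\smallskip
\emph{$\Adm^\circ(\mu)\subset\Perm(\mu)$.} This is a case of \cite[11.2]{KR}, whose proof we recall. The set $\Perm(\mu)$ contains $t_\nu$ for $\nu\in W^\circ\mu$. So it suffices to show that if it contains $w$, and $s\colon y\mapsto y-\alpha(y)\alpha^\vee$ is an affine reflection with $sw<w$, then it contains $sw$. For $x\in A$, the numbers $\alpha(x)$ and $\alpha(wx)$ have opposite signs. Therefore
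\[
 swx-x=(wx-x)-\alpha(wx)\alpha^\vee
\]
lies on the segment from $wx-x$ to its $W^\circ$-conjugate
\[
 swx-sx=(wx-x)-\bigl(\alpha(wx)-\alpha(x)\bigr)\alpha^\vee .
\]
Both endpoints lie in $\Conv(W^\circ\mu)$.

\smallskip
\emph{$\Perm(\mu)\subset\Permsp(\mu)$.} The polytope $\Conv(W^\circ\mu)$ lies in the cube $[0,1]^I$. Its integral points are thus vertices of the cube, and so belong to $W^\circ\mu$. Let $w=t_\nu\sigma\in\Perm(\mu)$. Taking $x=0\in\overline A$ gives $\nu\in W^\circ\mu$. Taking $x=\rho$ gives
\[
 \frac{j-f_w(j)}{2n}=(w\rho-\rho)(\sigma j)\in[0,1],
\]
which is (B). So $w$ is $GL$-permissible. Finally, if $\nu_i$ is isotropic, take $x=\frac12(\omega_i+\omega_{-i})\in\overline A$. By \eqref{cut} we have $wx-x=\frac12(\nu_i+\nu_{-i})=\nu_i$, and hence $\nu_i\in W^\circ\mu$.

\smallskip
This proves the first assertion of (i). The second follows because $W\mu_1=W\mu_2=W^\circ\mu_1\amalg W^\circ\mu_2$ and every element of $\Permsp(\mu)$ has translation part in $W^\circ\mu$. \qed

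\begin{rk}
The argument shows that every $t_\nu\sigma\in\Adm^\circ(\mu)$ lies below its own translation part $t_\nu$. Haines \cite[proof of 4.6]{Ha} proved this for all minuscule cocharacters using Hecke algebras, and Smithling notes at the end of \cite[\S8.7]{Sm} that his method does not appear to recover it.
\end{rk}

\end{document}
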